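# Rational approximation of planes of $\mathbb R^4$: an elementary proof that $\mathring\mu_4(2|2)_1=3$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note concerns the Diophantine approximation of linear subspaces. It gives a short proof of E. Joseph's theorem $\mathring\mu_4(2|2)_1=3$ which quotes nothing deeper than Minkowski's convex body theorem. Section 1.1 sets up the problem, Section 1.2 reviews the known results, and Section 1.3 describes what is proved here.

### 1.1. Diophantine approximation of planes of $\mathbb R^4$

The framework is due to W. M. Schmidt [Sch67], and the notation is that of [Jos21]. Planes are two-dimensional linear subspaces, and $\|\cdot\|$ is the Euclidean norm.

Let $\mathfrak R_4(2)$ be the set of rational planes of $\mathbb R^4$. The *height* $H(B)$ of $B\in\mathfrak R_4(2)$ is the covolume of $B\cap\mathbb Z^4$ in $B$, or equivalently the norm of a primitive integer vector of Plücker coordinates of $B$. Thus $H(B)\ge1$, and only finitely many $B$ have height below a given bound.

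The *proximity* of two planes is the sine of the smallest angle between a non-zero vector of one and a non-zero vector of the other:
$$\psi_1(A,B)=\min\{\operatorname{dist}(Y,A):\ Y\in B,\ \|Y\|=1\}.$$

Let $\mathfrak I_4(2,2)_1$ be the set of planes $A$ with $\psi_1(A,B)>0$ for all $B\in\mathfrak R_4(2)$. For such an $A$, let $\mu_4(A|2)_1$ be the supremum of the $\beta>0$ for which $\psi_1(A,B)\le H(B)^{-\beta}$ has infinitely many solutions $B\in\mathfrak R_4(2)$. Schmidt asked for the value of
$$\mathring\mu_4(2|2)_1=\inf_{A\in\mathfrak I_4(2,2)_1}\mu_4(A|2)_1 .$$

### 1.2. Known results

Schmidt [Sch67] placed this number in $[3,5]$, and N. Moshchevitin [Mos20] lowered the upper bound to $4$. The exact value is the first main result of Joseph's thesis ([Jos21], Theorem 3.3; also [Jos22], Theorem 1.5).

**Theorem 1.1 (Joseph, 2021).** One has $\mathring\mu_4(2|2)_1=3$.

Joseph takes the lower bound from [Sch67]. For the upper bound, he builds a family of planes indexed by the circle $x^2+y^2=7$. He then needs a poorly approximable point on that circle, which he obtains from any one of three deep results:

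- Schmidt's theorem on linear forms with algebraic coefficients [Sch70], in the thesis;
- the theorem of Kleinbock and Margulis [KM98], in a remark of the thesis;
- Beresnevich's theorem on badly approximable points on manifolds [Ber15], in the published article.

The last of these gives a refinement ([Jos22], Lemma 2.1).

**Theorem 1.2 (Joseph, 2022).** There are a plane $A$ and a constant $c>0$ such that $\psi_1(A,B)\ge cH(B)^{-3}$ for all $B\in\mathfrak R_4(2)$.

### 1.3. Plan and main results

After the tools of Section 2, both inequalities of Theorem 1.1 are proved in Section 3. We keep Joseph's family of planes, with $3$ in place of $7$, and show that no theorem on approximation on curves or of algebraic numbers is needed.

The reason is that a circle without rational points has no rational tangent line. An affine form with integer coefficients therefore has a large derivative along the circle wherever its value is small. This removes the usual difficulty of metric approximation on curves, and a union bound finishes the proof.

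Section 4 is a complement which is not used for Theorem 1.1. It shows that the same observation gives a direct proof of Theorem 1.2. Section 5 specifies which ideas are borrowed.

## 2. Some tools

**Theorem 2.1 (Minkowski).** A compact convex subset of $\mathbb R^4$, symmetric about $0$ and of volume at least $16$, contains a non-zero point of $\mathbb Z^4$.

**Lemma 2.2.** If $z,z'\in\mathbb Z[i]$ and $|z'|^2=3|z|^2$, then $z=z'=0$.

*Proof.* If $3$ divides $a^2+b^2$, it divides both $a$ and $b$. Hence a non-zero sum of two squares has even $3$-adic valuation. $\square$

**Lemma 2.3.** Let $B\in\mathfrak R_4(2)$, let $(U,V)$ be a basis of $B\cap\mathbb Z^4$, and let $(Y_1,Y_2)$ be an orthonormal basis of $B$. Every alternating $\mathbb R$-bilinear map $\omega\colon B\times B\to\mathbb C$ satisfies
$$|\omega(U,V)|=H(B)\,|\omega(Y_1,Y_2)|.$$

*Proof.* The change of basis has determinant $\pm H(B)$. $\square$

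## 3. The exponent in $\mathbb R^4$

Theorem 1.1 splits into a statement about all planes and a construction. Here is the first.

**Proposition 3.1 (Schmidt, 1967).** For every $A\in\mathfrak I_4(2,2)_1$, infinitely many $B\in\mathfrak R_4(2)$ satisfy $\psi_1(A,B)\le 30\,H(B)^{-3}$.

### 3.1. Construction of poorly approximated planes

Identify $\mathbb R^4$ with $\mathbb C^2$, and $\mathbb Z^4$ with $\mathbb Z[i]^2$. For $t\in\mathbb R$, consider the real plane
$$A_t=\{(z,\sqrt3\,e^{it}\bar z):\ z\in\mathbb C\}.$$
For $\gamma\in\mathbb Z[i]$ and $m\in\mathbb Z$, put $R=\sqrt3\,|\gamma|$ and
$$f_{\gamma,m}(t)=m-\sqrt3\operatorname{Im}(\gamma e^{-it})=m+R\sin(t-\arg\gamma).$$

These functions control the proximity between $A_t$ and the rational planes.

**Lemma 3.2.** For every $B\in\mathfrak R_4(2)$ there is a pair $(\gamma,m)\ne(0,0)$ with $|\gamma|\le H(B)$ such that
$$\forall t\in\mathbb R,\qquad \psi_1(A_t,B)\ge\frac{|f_{\gamma,m}(t)|}{4H(B)}.$$

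The next lemma takes the place of the deep results listed in Section 1.2.

**Lemma 3.3.** Let $\gamma\ne0$ and $0<\delta\le1/(6R)$.

(i) If $|f_{\gamma,m}(t)|<\delta$, then $R^2-m^2\ge1$ and $\big|f_{\gamma,m}'(t)^2-(R^2-m^2)\big|\le\frac12$.

(ii) The set of $t\in[0,2\pi]$ such that $|f_{\gamma,m}(t)|<\delta$ for some $m\in\mathbb Z$ has measure at most $30\delta$.

Summing over $\gamma$ will give the required planes.

**Proposition 3.4.** Let $\varepsilon>0$. For almost every $t\in[0,2\pi]$ there is $c>0$ such that
$$\forall B\in\mathfrak R_4(2),\qquad \psi_1(A_t,B)\ge c\,H(B)^{-3-\varepsilon}.$$

### 3.2. The proofs

We first deduce Theorem 1.1, using the finiteness of the set of rational planes of bounded height. Proposition 3.1 gives $\mu_4(A|2)_1\ge3$ for every $A\in\mathfrak I_4(2,2)_1$. Proposition 3.4, applied with $\varepsilon=1,\frac12,\frac13,\dots$, shows that almost every $A_t$ belongs to $\mathfrak I_4(2,2)_1$ and satisfies $\mu_4(A_t|2)_1\le3$. So the infimum equals $3$, and it is attained.

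*Proof of Proposition 3.1.* Let $Q\ge1$. Choose orthonormal coordinates in which $A=\{x_3=x_4=0\}$. The box
$$|x_1|,|x_2|\le Q,\qquad |x_3|,|x_4|\le Q^{-1}$$
has volume $16$, so it contains a non-zero $X\in\mathbb Z^4$, which we may take primitive. Then $\|X\|\le2Q$ and $\operatorname{dist}(X,A)\le\sqrt2/Q$.

Now choose orthonormal coordinates whose first axis is $\mathbb RX$. The box
$$|y_1|\le\|X\|/2,\qquad |y_2|,|y_3|,|y_4|\le(2/\|X\|)^{1/3}$$
also has volume $16$, so it contains a non-zero $Y\in\mathbb Z^4$. As $X$ is primitive, $Y\notin\mathbb RX$. The rational plane $B$ spanned by $X$ and $Y$ satisfies
$$H(B)\le\|X\|\cdot\sqrt3\,(2/\|X\|)^{1/3},\qquad \psi_1(A,B)\le\frac{\sqrt2}{Q\|X\|}\le\frac{2\sqrt2}{\|X\|^2}.$$
Hence $\psi_1(A,B)H(B)^3\le12\sqrt6<30$. Since $0<\psi_1(A,B)\le\sqrt2/Q$, letting $Q\to\infty$ produces infinitely many planes $B$. $\square$

*Proof of Lemma 3.2.* Let $U=(u_1,u_2)$ and $V=(v_1,v_2)$ form a $\mathbb Z$-basis of $B\cap\mathbb Z[i]^2$, and set
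$$\gamma=u_1v_2-u_2v_1,\qquad m=\operatorname{Im}(\bar u_2v_2-3\bar u_1v_1).$$
The complex determinant of two unit vectors has modulus at most $1$, so $|\gamma|\le H(B)$ by Lemma 2.3. If $\gamma=0$, then $V=\lambda U$ with $\lambda\in\mathbb C\setminus\mathbb R$. In that case $m=(|u_2|^2-3|u_1|^2)\operatorname{Im}\lambda$, which is non-zero by Lemma 2.2.

The $\mathbb R$-linear map $L(z_1,z_2)=z_2-\sqrt3\,e^{it}\bar z_1$ vanishes on $A_t$ and has norm at most $2$. Thus $|L(Z)|\le2\operatorname{dist}(Z,A_t)$ for all $Z$. The form
$$\omega(Z,Z')=\operatorname{Im}\big(\overline{L(Z)}\,L(Z')\big)$$
is alternating, and expanding it gives $\omega(U,V)=f_{\gamma,m}(t)$. Take an orthonormal basis $(Y_1,Y_2)$ of $B$ with $\operatorname{dist}(Y_1,A_t)=\psi_1(A_t,B)$. By Lemma 2.3,
$$|f_{\gamma,m}(t)|\le H(B)\,|L(Y_1)|\,|L(Y_2)|\le4H(B)\,\psi_1(A_t,B).\qquad\square$$

*Proof of Lemma 3.3.* (i) Write $f=f_{\gamma,m}$ and $x=f(t)-m$. Then $|x|\le R$ and $f'(t)^2=R^2-x^2$, so
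$$\big|f'(t)^2-(R^2-m^2)\big|=|m+x|\,|m-x|\le\delta(2R+\delta)\le\tfrac12 .$$
In particular $R^2-m^2\ge-\frac12$. But $R^2-m^2=3|\gamma|^2-m^2$ is a non-zero integer by Lemma 2.2, so it is at least $1$.

(ii) By (i), only the integers $m$ with $|m|<R$ contribute. Fix one, and cut $\mathbb R/2\pi\mathbb Z$ into two arcs on which $f$ is monotone. On each arc, the set $\{|f|<\delta\}$ is an interval on which $f'^2\ge(R^2-m^2)/2$. Its length is therefore at most $2\sqrt2\,\delta/\sqrt{R^2-m^2}$. The total measure is at most
$$4\sqrt2\,\delta\sum_{|m|<R}\frac1{\sqrt{R^2-m^2}}\le4\sqrt2\,\delta\left(2+\int_{-R}^R\frac{dx}{\sqrt{R^2-x^2}}\right)=4\sqrt2\,(2+\pi)\,\delta<30\delta .$$
Here the two extreme terms are each at most $1$. Every other term is at most the integral over the adjacent unit interval on the side away from $0$. $\square$

*Proof of Proposition 3.4.* Let $0<c\le1/(6\sqrt3)$, and apply Lemma 3.3 (ii) to each $\gamma\neq0$ with $\delta=c|\gamma|^{-2-\varepsilon}$. We obtain
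$$|f_{\gamma,m}(t)|\ge c\,|\gamma|^{-2-\varepsilon}\qquad\text{for all }\gamma\ne0\text{ and all }m,\tag{3.1}$$
except on a set of $t$ of measure at most $30c\sum_{\gamma\ne0}|\gamma|^{-2-\varepsilon}$. The series converges and $c$ is arbitrarily small, so almost every $t$ satisfies (3.1) for some such $c$.

Fix such $t$ and $c$. Given $B$, take $(\gamma,m)$ from Lemma 3.2. Then $|f_{\gamma,m}(t)|\ge cH(B)^{-2-\varepsilon}$: this follows from (3.1) if $\gamma\ne0$, and from $|m|\ge1$ if $\gamma=0$. Hence $\psi_1(A_t,B)\ge\frac c4H(B)^{-3-\varepsilon}$. $\square$

The proof of Theorem 1.1 is complete.

## 4. Complement: removing the $\varepsilon$

By the last paragraph of the preceding proof, Theorem 1.2 follows from the case $\varepsilon=0$ of (3.1) for a single value of $t$. That is the content of the following statement.

**Proposition 4.1.** There are $t\in[0,1]$ and $c>0$ such that $|f_{\gamma,m}(t)|\ge cR^{-2}$ for all $\gamma\ne0$ and all $m$.

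### 4.1. Construction of a Cantor set

Put $\kappa=1/100$ and $c=2^{-K-1}\kappa$, where the integer $K\ge1$ will be chosen last. All implied constants below are absolute, and in particular independent of $K$.

Call $f=f_{\gamma,m}$ *dangerous* if $\gamma\ne0$ and the set
$$E(f)=\{t\in[0,1]:\ |f(t)|<cR^{-2}\}$$
is not empty. By Lemma 3.3 (i), the number $D=\sqrt{R^2-m^2}$ then lies in $[1,R]$, and $D/2\le|f'|\le3D/2$ on $E(f)$. So $E(f)$ is a union of at most two intervals, each of length at most $4c/(R^2D)$.

Define positive integers $n=n(f)$ and $h=h(f)$ by
$$2^{-n}\le\frac c{R^2D}<2^{1-n},\qquad 2^{-h}\le\frac\kappa{RD^2}<2^{1-h}.\tag{4.1}$$
Then $E(f)$ meets $O(1)$ closed dyadic intervals of length $2^{-n}$, and
$$2^{n-h}>2^KR/D\ge2^K.\tag{4.2}$$

Let $\mathcal S_0=\{[0,1]\}$. For $n\ge1$, cut each interval of $\mathcal S_{n-1}$ into two closed halves. Let $\mathcal S_n$ consist of the halves that meet no $E(f)$ with $n(f)=n$. The following count ensures that few halves are discarded.

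**Lemma 4.2.** Let $J\in\mathcal S_h$ and $k>K$. There are $O(2^{2k/3})$ dangerous functions $f$ such that $h(f)=h$, $n(f)=h+k$ and $E(f)\cap J\ne\emptyset$.

### 4.2. The proofs

*Proof of Lemma 4.2.* Put $\ell=2^{-h}$ and $T=(c/\ell)^{1/3}$, and fix $t\in J$. The functions $f_{\gamma,m}$ form the additive group generated by $1$, $\sqrt3\cos$ and $\sqrt3\sin$. The map
$$\Phi(f)=\big(f(t)/\ell,\ f'(t),\ f''(t)\big)$$
sends this group isomorphically onto a lattice $\Lambda\subset\mathbb R^3$ of covolume $3/\ell$.

*Step 1: non-zero vectors of $\Lambda$ have norm at least $T$.* Let $f=f_{\gamma,m}\ne0$.

- If $R\ge T$, use $f'(t)^2+f''(t)^2=R^2$.
- If $R=0$, then $|f(t)|/\ell\ge1/\ell\ge T$.
- If $0<R<T$, then $t\notin E(f)$. Otherwise $f$ would be dangerous with $c/(R^2D)>c/T^3=\ell$, so that $n(f)\le h$, contradicting $J\in\mathcal S_h$. Hence $|f(t)|/\ell\ge c/(\ell T^2)=T$.

*Step 2: the points to be counted are coplanar.* Let $f$ be as in the statement. We have $|f''|\le R$, and (4.1) gives $\ell R\le\kappa\le D/2$ and $cR^{-2}\le\ell D$. Starting from a point of $E(f)\cap J$, the mean value theorem yields $|f'|\le2D$ on $J$, and then $|f|\le3\ell D$ on $J$.

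Among the functions counted, $R^2D$ and $RD^2$ each vary by a factor less than $2$, by (4.1). The same is then true of $R$ and $D$, since $R^3=(R^2D)^2/(RD^2)$ and $D^3=(RD^2)^2/(R^2D)$. From now on, let $R$ and $D$ be the values for one of these functions. All the points $\Phi(f)$ lie in the box
$$P=[-6D,6D]\times[-4D,4D]\times[-2R,2R].$$
The determinant of any three of them has absolute value at most $288RD^2\le288\kappa/\ell<3/\ell$, so it vanishes. They therefore lie in a plane $\Pi$.

*Step 3: counting.* The plane $\Pi$ contains a unit vector with third coordinate $0$. So $\Pi\cap P$ lies in a rectangle with sides $O(D)$, in the direction of that vector, and $O(R)$. Put $x=D/T$ and $y=R/T$. By Step 1, this rectangle contains $O((1+x)(1+y))$ points of $\Lambda$.

We have $x\le y$, while (4.1) gives $xy^2\le2^k$ and (4.2) gives $y/x\le2^k$. It follows that
$$x^3\le2^k,\qquad y^3\le2^{2k},\qquad (xy)^3\le(xy^2)^2\le2^{2k}.$$
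Thus $(1+x)(1+y)\le4\cdot2^{2k/3}$. $\square$

*Proof of Proposition 4.1.* Let $s_n=2^{-n}\operatorname{Card}\mathcal S_n$. An interval discarded at step $n$ meets some $E(f)$ with $n(f)=n$, and $k=n-h(f)$ exceeds $K$ by (4.2). This interval lies in some $J\in\mathcal S_{n-k}$, which also meets $E(f)$. Each $f$ discards $O(1)$ intervals, so Lemma 4.2 gives an absolute constant $C$ with
$$s_{n-1}-s_n\le C\sum_{K<k\le n}2^{-k/3}s_{n-k}.$$

Choose $K$ so large that $C\sum_{k>K}2^{-k/6}\le1-2^{-1/6}$. We claim that $s_n\ge2^{-1/6}s_{n-1}$ for all $n\geq 1$. Indeed, if this holds at all earlier steps, then $s_{n-k}\le2^{k/6}s_{n-1}$, and the displayed inequality gives it at step $n$.

Hence no $\mathcal S_n$ is empty. By compactness, some $t$ lies in an interval of every $\mathcal S_n$. This $t$ belongs to no $E(f)$. $\square$

## 5. General comments

**Borrowed ideas.** The proof of Proposition 3.1 is Schmidt's argument [Sch67], approximation by a line followed by going up, written out for this case.

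The planes and the reduction to a linear form in three integers are due to Joseph. His plane $A_\xi$ is the graph of $z\mapsto w\bar z$ with $w=-\sqrt{7-\xi^2}+i\xi$. Complex notation lets Lemma 3.2 do without the Plücker relation, the Laplace expansion and the second canonical angle.

Summing inverse square roots of discriminants, here $R^2-m^2$, is a classical device in the low-degree cases of Mahler's problem (see [Spr69]). In Section 4, the removal scheme and the sorting of forms by the size of their derivative follow [BPV11] and [BV14]. Lattices formed by the values of a function and its derivatives are used in [Ber15].

**What is simplified.** As statements, (3.1) and Proposition 4.1 are special cases of the theorems on planar curves of Schmidt [Sch64] and of Badziahin and Velani [BV14] respectively. Those theorems have to handle rational lines arbitrarily close to tangency. Joseph uses the absence of rational points on his circle only to ensure that the linear form attached to $B$ is non-zero. Using it a second time, in Lemma 3.3 (i), excludes such lines. This is why a few lines of calculus suffice for Theorem 1.1.

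**What is not recovered.** Joseph also proves that specific algebraic planes, such as the one with $\xi=\sqrt2$, have exponent $3$. Theorems 1.1 and 1.2 do not require these examples, and the present method does not treat them.
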